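\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{hypothesis}{Hypothesis}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\para}[1]{\smallskip\noindent{\bf #1}}

\title{Dynamic Fractional Set Cover: A Threshold of $\ln f$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give matching upper and conditional lower bounds for {\em fractional} set cover under insertions and deletions of elements. If every element lies in at most $f$ sets, we maintain a $(1+o(1))\ln f$-approximation deterministically in $\tilde O(f)$ amortized update time. The best previous ratio in terms of $f$ alone was $f$. The algorithm works for every covering linear program with at most $f$ nonzeros per row.

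We then show that the logarithmic loss is necessary, even though the offline problem has a near-linear time approximation scheme. Under the non-uniform Online Matrix-Vector (OMv) conjecture, subpolynomial update time forces a ratio of $(1/2-o(1))\ln f$. Under its tensor version, it forces $(1-o(1))\ln f$. More generally, the best ratio for update time $n^\gamma$ is $\Theta(\min\{\log f,1/\gamma\})$. For unbounded $f$, we determine the exact trade-off under a hypothesis on Max-SAT. None of these bounds relies on the Strong Exponential Time Hypothesis.
\end{abstract}

\section{Introduction}

When the input of an optimization problem keeps changing, we would like to repair the solution much faster than we could recompute it. A basic question is how much solution quality this speed costs. Set cover has been a main test case for this question.

In dynamic set cover there are $m$ sets with positive costs. Elements are inserted and deleted, at most $n$ are present at any time, and each arrives with the list of the at most $f$ sets that contain it. The goal is to maintain a cheap cover of the present elements. Gupta, Krishnaswamy, Kumar, and Panigrahi~\cite{GKKP} obtained an $O(\log n)$-approximation. Abboud, Addanki, Grandoni, Panigrahi, and Saha~\cite{AAGPS} set out to close the remaining gap to the offline bounds, and obtained the ratio $(1+\eps)f$. Today both $(1+\eps)f$ and $(1+\eps)\ln n$ are known with update time nearly linear in $f$~\cite{BHN,BSZ,SU}, and ratio exactly $f$ is known with update time $O(f^2)$ for unit costs~\cite{AS}. Recent work also achieves constant worst-case recourse~\cite{PS}.

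One might conclude that covering problems lose nothing in the dynamic setting. However, the ratios $f$ and $\ln n$ are already needed offline, so they could hide a loss caused by the updates. To isolate that loss, we consider {\em fractional} covers: vectors $x\ge 0$ with $\sum_{S\ni e}x_S\ge 1$ for every present element $e$. Here a $(1+\eps)$-approximation can be computed offline in near-linear time. Bhattacharya, Kiss, and Saranurak~\cite{BKS} even maintain one in polylogarithmic amortized time per nonzero, provided that there are only insertions or only deletions. When both occur, two things are missing.
\begin{itemize}[noitemsep]
\item On the algorithmic side, the best ratio in terms of $f$ that we know of with subpolynomial update time is the one inherited from integral covers, namely $f$. (The $O(\log f)$ bound of~\cite{BBLS} concerns recourse.)
\item On the hardness side, nothing excluded a $(1+\eps)$-approximation in $\tilde O_\eps(f)$ time. The lower bound in~\cite{AAGPS} only rules out time sublinear in $f$. The one in~\cite{BKS} concerns updates to single matrix entries. Both assume the Strong Exponential Time Hypothesis (SETH), whose refutation was recently announced~\cite{Ope}. Liu's OMv-based bound for vertex cover~\cite{Liu} rules out a polynomial dependence on $1/\eps$, but not any fixed ratio.
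\end{itemize}

\subsection{Our Results}

Our first result improves the ratio exponentially: {\bf we maintain a fractional cover with ratio $\ln f+O(\log\log f)$, deterministically, in $\tilde O(f)$ amortized update time} (Theorem~\ref{thm:alg}). Here $\tilde O$ hides factors polylogarithmic in $n$, $f$, $1/\eps$, and the range of the costs. The algorithm handles general covering linear programs. For set cover it also maintains a dual solution, that is, a fractional hypergraph matching, with the same ratio.

Our main result is that this ratio is the limit. We use the OMv conjecture of Henzinger, Krinninger, Nanongkai, and Saranurak~\cite{HKNS}, and its extension to tensors of order $k$ by Jin and Xu~\cite{JX}. We need their non-uniform versions, which bound the space but not the preprocessing time (Hypothesis~\ref{hyp:omv}). {\bf For every sufficiently large constant $f$, ratio $(1/2-\eps)\ln f$ requires polynomial update time under the matrix conjecture, and ratio $(1-\eps)\ln f$ does so under the tensor conjecture} (Theorem~\ref{thm:lb} and Corollary~\ref{cor:lb}). The same theorem shows that {\bf the best ratio for update time $n^\gamma$ is $\Theta(\min\{\log f,1/\gamma\})$}.

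The ratio $(1+o(1))\ln f$ is also achieved by an {\em online} algorithm, which never decreases a variable. Thus, under these conjectures, the freedom to revise its solution does not help a fast algorithm in the worst case.

Finally, for unbounded $f$ we find the exact trade-off. For every integer $h\ge1$, ratio $h+\eps$ in time $\tilde O_{h,\eps}(fn^{1/h})$ follows easily from known tools (Theorem~\ref{thm:groups}). We show that {\bf even estimating the optimum within $h+1-\eps$ requires update time $n^{1/h-o(1)}$}, under a uniform hypothesis on Max-SAT (Theorem~\ref{thm:stairs}). So, as the exponent of the update time varies, the best ratio moves in integer steps.

The bounds for constant $f$ also apply to an integral problem: cover every element $b\ge f/\eps$ times, where sets may be repeated. Indeed, dividing such a solution by $b$ gives a fractional cover, and $\lfloor(b+f)x\rfloor$ turns a fractional cover $x$ into such a solution.

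Our lower bounds are conditional. Several fine-grained hypotheses have recently fallen~\cite{AV,ALPPW,Fis}, but we know of no refutation of those used here. The bounds also need large $f$, and say nothing about graphs ($f=2$).

\subsection{Our Techniques}

The algorithm uses the online update rule of Buchbinder and Naor~\cite{BN} and Gupta and Nagarajan~\cite{GN}. Applied directly, this rule may charge most of the cost to a few elements, which the adversary then deletes. We apply it to many elements together, in doubling steps, until half of them are covered. This spreads the charge evenly. The other half forms the next level. Levels are rebuilt lazily, in the spirit of~\cite{AAGPS,BHN}.

The lower bound starts from the familiar online adversary. It presents an element that lies in $f$ sets, drops some of these sets, presents an element that lies in the remaining ones, and so on. The last remaining set covers everything, while an online algorithm wastes about $\ln f$ on dropped sets. A dynamic algorithm simply takes the wasted weight back. We make it computationally hard to tell whether this is safe. Each step of the adversary becomes a large database of elements, and the choice of the dropped sets encodes a query. An element lies entirely in dropped sets only if it matches the query. An algorithm that removes weight from dropped sets therefore certifies that there is no match there.

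Three difficulties arise. First, a constant gain in the ratio only certifies a constant part of the instance. We turn this into a polynomial speedup by reweighting, as in Clarkson's algorithm~\cite{Cla}. Second, reweighting needs queries over an alphabet of polynomial size, while elements must have constant frequency. We build an equality test with a constant number of probes from Behrend's use of squared distances~\cite{Beh}, a Reed--Solomon code, and the long code. It plays the role that Ruzsa--Szemer\'edi graphs~\cite{FLNRRS} play in nested streaming lower bounds~\cite{Kap}. Third, an algorithm that beats the online ratio succeeds only on {\em some} level, which it may choose. We use the minimax theorem to make all levels hard at once. This is the only source of non-uniformity.

Liu~\cite{Liu} earlier used the feasibility of a cover to solve OMv, and Chen and Peng~\cite{CP} used tree-shaped update sequences in an oracle model. Our Max-SAT bound combines nesting with the distributed PCP method~\cite{ARW} and a variant of the Aaronson--Wigderson protocol~\cite{AW}.

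\para{Conventions.} Instances start with no elements. An algorithm has update time $\tau$ if any $t$ updates take $O((m+t)\tau)$ time and its current solution can be listed in $O(m\tau)$ time. We write $\OPT$ for the current fractional optimum.

\section{The Fully Dynamic Algorithm}

We consider the covering program
\[
\min \sum_S x_S\quad\text{subject to}\quad \cov(e):=\sum_S a_{eS}x_S\ge 1\ \text{ for every present } e,\qquad x\ge 0 .
\]
Each row $e$ has between $1$ and $f$ nonzero coefficients, all in $[1,C]$. Set cover with costs $c_S\in[1/C,1]$ is the case $a_{eS}=1/c_S$ for $e\in S$, where $x_S$ now denotes the amount spent on $S$. We call $e$ {\em covered} if $\cov(e)\ge1$. A reinserted element is treated as new.

Fix $0<\eps\le 1/20$, and let $\Lambda=\ln(1+f/\eps^2)$ and $\Delta_0=1/(Cn)$. We use real arithmetic. Rounding $x$ up to polynomial precision after each step would add a negligible cost.

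\subsection{The Algorithm}

\para{The Raise Subroutine.} A call {\sc Raise}$(e,\Delta)$ does nothing if $e$ is covered. Otherwise it increases a parameter $y$ from $0$, while every $x_S$ with $a_{eS}>0$ follows
\begin{equation}\label{eq:rule}
\frac{dx_S}{dy}=a_{eS}x_S+\frac{\eps}{f}.
\end{equation}
If $e$ is still uncovered at $y=\Delta$, the call stops there. Otherwise it stops at some $y\le\Delta$ with $1\le\cov(e)\le1+\eps$. The final value of $y$ is {\em charged} to $e$.

The solution of~\eqref{eq:rule} is explicit and can be evaluated in $O(f)$ time. The derivative of $\cov(e)$ is at least $\cov(e)+\eps/f$, so $e$ is covered by the time $y=\Lambda$. The derivative is at most $2C$ while $\cov(e)\le 1+\eps$. Hence the stopping point can be found in $O(\log(C\Lambda/\eps))$ steps of binary search.

\para{Building the Levels.} A call {\sc Build}$(i,U)$ creates level $i$, with a list $A_i=U$, a size $n_i=|U|$, and a counter $t_i=0$. If $U=\emptyset$, this is the last level. Otherwise the call runs rounds $r=0,1,\dots$, where round $r$ calls {\sc Raise}$(e,2^r\Delta_0)$ for every $e\in U$. It stops after the first round that leaves at most $n_i/2$ elements of $U$ uncovered. It then calls {\sc Build}$(i+1,U')$, where $U'$ is the set of these uncovered elements.

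All changes to $x$ are logged with their level, so that they can be undone. Initially $x=0$ and we call {\sc Build}$(1,\emptyset)$.

\para{Update Phase.} An inserted element is added to every list $A_i$, and a deleted element is removed from every list. In both cases all counters $t_i$ are incremented. Let $i$ be the smallest level with $t_i>\eps n_i$. It exists because the last level has size $0$. We undo and discard all levels from $i$ on, together with their charges, and call {\sc Build}$(i,A_i)$.

\begin{lemma}\label{lem:inv}
After every update, $x$ is feasible, and $t_i\le\eps n_i$ and $n_{i+1}\le(1/2+\eps)n_i$ hold for all levels. In particular there are $O(\log n)$ levels and $\sum_i n_i\le 3n$.
\end{lemma}
\begin{proof}
For every $i$, each present element outside $A_i$ is covered by the raises of levels $1,\dots,i-1$. Indeed, new elements enter all lists, a rebuild at level $i$ changes neither $A_1,\dots,A_i$ nor the earlier levels, and {\sc Build} passes on every element it leaves uncovered. The last list is empty after each update, so $x$ is feasible.

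The bound on $t_i$ follows from the choice of the rebuilt level. Each element counted in $n_{i+1}$ was either left uncovered when level $i$ was built, or inserted since. So $n_{i+1}\le n_i/2+t_i$.
\end{proof}

\subsection{Analysis of the Approximation Ratio}

The current $x$ is obtained from $0$ by the raises of the current levels, in order. Let $Y_i$ be the total charge at level $i$, let $Y=\sum_iY_i$, and let $Y'$ be the part of $Y$ that is charged to present elements. By~\eqref{eq:rule}, the cost grows at rate at most $\cov(e)+\eps$ during a raise. Therefore
\begin{equation}\label{eq:cost}
\sum_S x_S\le(1+2\eps)Y .
\end{equation}
If no element is present, then $t_1\ge n_1$, so $n_1=0$ and $x=0$. We now assume that some element is present.

\begin{lemma}\label{lem:dead}
$Y'\ge(1-10\eps)Y$.
\end{lemma}
\begin{proof}
We claim that no element is charged more than $6Y_i/n_i+\Delta_0$ at level $i$. This is clear if the last round of the level is $r=0$. Otherwise, more than $n_i/2$ elements were uncovered after round $r-1$, so each of them was charged in full in rounds $0,\dots,r-1$. Thus $Y_i\ge(n_i/2)(2^r-1)\Delta_0$. No element is charged more than $(2^{r+1}-1)\Delta_0\le 3(2^r-1)\Delta_0$, which proves the claim.

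At most $\eps n_i$ elements of level $i$ have been deleted. Hence $Y-Y'\le 6\eps Y+3\eps n\Delta_0$. A feasible solution costs at least $1/C=n\Delta_0$, so~\eqref{eq:cost} gives $n\Delta_0\le 4Y/3$.
\end{proof}

\begin{lemma}\label{lem:potential}
$(1-2\eps)Y'\le\Lambda\cdot\OPT$.
\end{lemma}
\begin{proof}
Let $x^*$ be optimal for the present elements, and define
\[
\Phi=\sum_{S:\,x^*_S>0}x^*_S\,\ln\Bigl(1+\frac f\eps\min\Bigl\{\frac{x_S}{x^*_S},\frac1\eps\Bigr\}\Bigr).
\]
As we replay the raises, $\Phi$ starts at $0$, never decreases, and stays at most $\Lambda\cdot\OPT$.

Consider a moment in a raise of a present element $e$. The variables with $x_S\ge x_S^*/\eps$ contribute at most $\eps\,\cov(e)\le2\eps$ to $\sum_Sa_{eS}x^*_S$. So the other variables of row $e$ contribute at least $1-2\eps$. The term of each such variable in $\Phi$ grows at rate
\[
x^*_S\cdot\frac{a_{eS}x_S+\eps/f}{x_S+\eps x^*_S/f}\ \ge\ \min\{a_{eS}x^*_S,\,1\}.
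\]
Hence $d\Phi/dy\ge1-2\eps$, and the lemma follows.
\end{proof}

By~\eqref{eq:cost} and the last two lemmas, the ratio is $(1+O(\eps))\Lambda$.

For set cover we also get a dual solution. If $y(S)$ is the total charge of the elements of $S$, then~\eqref{eq:rule} gives $x_S/c_S=(\eps/f)(e^{y(S)/c_S}-1)$. Since $x_S/c_S\le1+\eps$, we have $y(S)\le\Lambda c_S$. So the charges of the present elements, divided by $\Lambda$, are dual feasible. Their value is $Y'/\Lambda\ge(1-O(\eps))\OPT/\Lambda$.

\subsection{Analysis of the Amortized Update Time}

A level needs $O(\log(\Lambda/\Delta_0))$ rounds. Within one rebuild, the level sizes halve, and each element needs at most one binary search. So a rebuild at level $i$ takes $O(|A_i|\,f\log(Cnf/\eps))$ time, which also pays for undoing it later.

At the time of this rebuild, $|A_i|\le n_i+t_i\le(1+1/\eps)t_i$. We charge its time to the $t_i$ updates made since level $i$ was last built. An update is charged at most once for each of the $O(\log n)$ levels. This proves the following theorem.

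\begin{theorem}\label{thm:alg}
For $0<\eps\le1/20$, a $(1+O(\eps))\ln(1+f/\eps^2)$-approximate solution of a covering program with at most $f$ nonzeros per row can be maintained deterministically, under insertions and deletions of rows, with update time $O(\eps^{-1}f\log n\log(Cnf/\eps))$. For set cover, a dual solution with the same ratio is maintained as well.
\end{theorem}

For large $f$, the choice $\eps=1/\ln f$ gives the ratio $\ln f+O(\log\log f)$. For comparison with the lower bounds, we also record what the method of Bentley and Saxe~\cite{BS} gives when combined with~\cite{BKS}.

\begin{theorem}\label{thm:groups}
For every integer $h\ge1$, a $(1+\eps)h$-approximate solution can be maintained deterministically with update time $\tilde O(hfn^{1/h}/\eps^3)$.
\end{theorem}
\begin{proof}
Theorem~1.1 of~\cite{BKS} deterministically maintains a $(1+\eps)$-approximate solution of a covering program with $z$ nonzeros, under $t$ relaxing updates, in total time $\tilde O(z/\eps^3+t/\eps)$. Deleting a row, by lowering its right-hand side to $0$, is a relaxing update.

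Keep the rows in $h$ groups, run this algorithm on each group, and output the sum of the $h$ solutions. Each of them costs at most $(1+\eps)\OPT$. Let $b=\lceil n^{1/h}\rceil$. At the $t$-th insertion, take the largest $i\le h$ such that $b^{i-1}$ divides $t$. Move the new row and the present rows of groups $1,\dots,i$ into group $i$, and restart that group. Group $i$ has at most $b^i$ rows and is restarted at most once per $b^{i-1}$ insertions.
\end{proof}

\section{Conditional Lower Bounds for Constant Frequency}

We work on the word RAM with words of logarithmic size.

\begin{hypothesis}[Non-uniform $\mathrm{OuMv}_k$]\label{hyp:omv}
For no $\delta>0$ is there a randomized data structure with the following guarantees. It stores any $M\subseteq[N]^k$ in $N^{O(1)}$ words, after unrestricted preprocessing. Given $U_1,\dots,U_k\subseteq[N]$, it decides in $O(N^{k-\delta})$ time whether $M$ meets $U_1\times\dots\times U_k$, with error probability at most $1/3$ for each fixed query.
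\end{hypothesis}

The matrix conjecture is the case $k=2$, and the tensor conjecture is the statement for all $k$. The usual forms~\cite{HKNS,JX} restrict preprocessing to polynomial time, so our hypothesis is formally stronger.

The bounds in this section apply to randomized algorithms against an oblivious adversary. The maintained cover must always be feasible. The bounds on its cost and on the time spent on updates need only hold in expectation.

\begin{theorem}[Main Lower Bound]\label{thm:lb}
Fix $k\ge2$, $h\ge1$, $0<\eps\le1/10$, and integers $F_0>F_1>\dots>F_h=1$. Let
\[
g=\lceil7/\eps\rceil^2,\qquad \theta_\ell=1-\frac{F_\ell}{F_{\ell-1}},\qquad \Gamma=1+\Bigl(1-\frac1k\Bigr)\sum_{\ell=1}^h\theta_\ell .
\]
Assume non-uniform $\mathrm{OuMv}_k$. Then no algorithm maintains a $(1-4\eps)\Gamma$-approximate fractional cover, for unit costs and frequency $kgF_0$, with update time $O(n^\gamma)$ for a constant $\gamma<1/(kh)$.
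\end{theorem}

\begin{corollary}\label{cor:lb}
The following hold for unit costs and constant $f$.
\begin{enumerate}[label=(\alph*),noitemsep]
\item Under non-uniform $\mathrm{OuMv}_k$, for every $\eta>0$ and all large $f$, ratio $(1-1/k-\eta)\ln f$ requires update time $n^{\Omega_{k,\eta}(1/\log f)}$.
\item Under non-uniform $\mathrm{OuMv}_2$, for all $f\ge2$ and $0<\gamma\le1$, the best ratio achievable with update time $O(n^\gamma)$ is $\Theta(\min\{\log f,1/\gamma\})$.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) Let $F_{\ell-1}=\lceil(1+\eps)F_\ell\rceil$. Then $\theta_\ell\ge\eps/(1+\eps)$. Also $F_{\ell-1}+1/\eps\le(1+\eps)(F_\ell+1/\eps)$, so $F_0\le2e^{\eps h}/\eps$. Take $h=\lfloor\eps^{-1}\ln(\eps f/(2kg))\rfloor$. The frequency is at most $f$, and $\Gamma\ge(1-1/k)(1-2\eps)\ln f$ for large $f$. Now choose $\eps$ small in terms of $\eta$.

(b) The upper bound follows from Theorems~\ref{thm:alg} and~\ref{thm:groups}. For the lower bound, let $\eps=1/10$ and $F_\ell=2^{h-\ell}$, so that $\Gamma=1+h/4$. Take the largest $h\ge1$ with $2g\cdot2^h\le f$ and $h<1/(2\gamma)$. If there is none, the minimum is $O(1)$ and the claim is trivial.
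\end{proof}

We prove Theorem~\ref{thm:lb} in four steps. Let $R$ be a large integer, and let $\kappa>0$ be a small constant to be chosen at the end. Set
\[
N=R^h,\quad R_\ell=R^{h-\ell+1},\quad K=\lceil R^\kappa\rceil,\quad s_0=kN^{k-1},\quad s=8(k-1)\lceil k/\eps\rceil^2s_0,\quad \delta_0=\frac{1-kh\gamma}2 .
\]
Hidden constants may depend on the parameters of the theorem. The constant in an exponent $O(\kappa)$ does not depend on $\kappa$.

\subsection{From Tensor Queries to Certificates}

We call the members of $[s]$ {\em slots} and the members of $[K]$ {\em labels}. A {\em pattern} consists of $k$ pairs (slot, label) with distinct slots. A {\em level-$\ell$ database} $\cD$, for $1\le\ell\le h$, is a collection of at most $sR_\ell K^{2k}$ patterns.

A {\em query} is a map $q:[s]\to[K]$. It {\em matches} a pair $(j,b)$ if $q(j)=b$, and it is {\em clean} if it matches at most one pair of every pattern in $\cD$. A {\em certificate} for $q$ is a map $w:[s]\to[0,1]$ whose sum over the slots of every fully matched pattern is at least $1$. The certificate is {\em light} if its average $\bar w$ is at most $(1-\eps)/k$.

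A {\em certifier} for $\cD$ is a deterministic program, with $R^{c_0}$ words of initial memory, that outputs a certificate for {\em every} query within time $sR_\ell R^{-\delta_0}$. Here $c_0$ is a sufficiently large constant. We call $\cD$ {\em easy} if some distribution over its certifiers outputs a light certificate with probability at least $\eps$ on each clean query.

\begin{lemma}\label{lem:cert}
Suppose that for every large $R$ there is an $\ell$ such that all level-$\ell$ databases are easy. Then non-uniform $\mathrm{OuMv}_k$ is false.
\end{lemma}
\begin{proof}
By padding, it suffices to handle $N=R^h$. Call a point of $M\cap(U_1\times\dots\times U_k)$ a {\em witness}. Cut $[N]^k$ into cubes of side $R_\ell$, and call an axis-parallel line within a cube a {\em segment}. A segment is {\em active} if its $k-1$ fixed coordinates lie in the corresponding sets $U_i$. A witness lies on $k$ active segments, and any other point of $M$ lies on at most one. We can scan a segment for witnesses in $O(R_\ell)$ time.

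Group the cubes into $R^{\ell-1}$ batches of $R^{(\ell-1)(k-1)}$ cubes each. A batch has exactly $s_0$ segments. Since $R^{\ell-1}s_0R_\ell=kN^k$, it suffices to test each batch for a witness in time $s_0R_\ell R^{-\Omega(1)}$, with error probability $O(N^{-3})$.

Fix a batch and compute its set $A$ of active segments. If $|A|\le s_0K^{-1/4}$, scan them all. Otherwise proceed as follows.

\para{Reweighting.} Let $\mu=1$ on $A$ and $\mu=0$ elsewhere. Let $\beta=\eps/2$, and run $T=\lfloor(\ln K)/4\rfloor$ rounds. Each round tries to find a map $v:A\to[0,1]$ such that
\begin{enumerate}[label=(\roman*),noitemsep]
\item the sum of $v$ over the $k$ segments through any witness is at least $1$;
\item the $\mu$-weighted average of $v$ is at most $(1-\eps/2)/k$.
\end{enumerate}
It then multiplies $\mu(\sigma)$ by $1+\beta v(\sigma)$ for every $\sigma\in A$. So $1\le\mu\le K^{1/4}$ on $A$ throughout. We show below how to guarantee (i) always, and (ii) with high probability when the batch has no witness. We test (ii) directly. If it fails, we report that a witness exists.

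Suppose that all rounds succeed. By (ii), the final total weight is at most $s_0\exp(\beta(1-\eps/2)T/k)$. By (i) and $1+\beta v\ge(1+\beta)^v$, the final weights of the $k$ segments through a witness have product at least $(1+\beta)^T$. So one of them has weight at least
\[
(1+\beta)^{T/k}\ge\exp(\beta(1-\eps/4)T/k).
\]
At most $s_0\exp(-\beta\eps T/(4k))=s_0R^{-\Omega(1)}$ segments are this heavy. Scanning them decides the batch.

\para{Preprocessing for a Round.} Each round of each batch has its own independent structure. We attach segments to pairs (slot, label). Each of the $s_0$ segments has one {\em reserved} slot, where it is attached to label $1$. In every other slot, each of the labels $1,\dots,K-1$ gets an independent uniformly random segment. Label $K$ is blank.

The database consists of all patterns whose attached segments are the $k$ segments through a point of $M$ in the batch. By Chernoff bounds, with probability $1-N^{-\omega(1)}$ no segment is attached more than $K^2$ times. In that case this is a level-$\ell$ database, so it is easy. We store $O(\eps^{-1}\log N)$ independent certifiers from its distribution.

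\para{Executing a Round.} We choose a query $q$, and say that slot $j$ {\em holds} the segment attached to $(j,q(j))$. A reserved slot holds its segment if that segment is active, and is blank otherwise. Every other slot goes through its labels and accepts the attached segment $\sigma$ with probability $\mu(\sigma)K^{-1/4}$. It holds the first accepted segment, and is blank if there is none.

We run the certifiers on $q$ and keep the certificate $w$ with the smallest average. For $\sigma\in A$, let $v(\sigma)$ be the minimum of $w$ over the slots that hold $\sigma$. The round takes time $\tilde O(sK+sR_\ell R^{-\delta_0})$, which is within our budget for $\kappa<1/2$.

For a witness, the slots attaining the $k$ minima form a fully matched pattern. This proves (i).

Now suppose that there is no witness. Slots hold only active segments, so $q$ is clean. Given the database, the certifiers are independent of $q$. Hence $w$ is light with probability at least $1-N^{-4}$.

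The weights $\mu$ are independent of this round's structure. Each label of an unreserved slot is therefore accepted with probability at least $K^{-1/2}$, and with probability $1-N^{-\omega(1)}$ no unreserved slot is blank. Conditioned on this, these slots hold $s-s_0$ independent samples from the distribution proportional to $\mu$. The expected total variation distance between their empirical distribution and that distribution is at most $\frac12\sqrt{s_0/(s-s_0)}\le\eps/(4k)$. By the bounded differences inequality, the distance is at most $\eps/(3k)$ with probability $1-e^{-\Omega(s)}$. The $\mu$-weighted average of $v$ is then at most
\[
\bar w+\frac{s_0}{s}+\frac{\eps}{3k}\le\frac{1-\eps/2}{k}.
\]
This proves (ii). The total space is polynomial in $N$.
\end{proof}

\subsection{An Equality Test with Constantly Many Probes}

The next lemma encodes each label by a function on a domain of polynomial size. The important point is that the size of the blocks does not depend on $K$.

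\begin{lemma}\label{lem:test}
Fix $F\ge2$. For large $K$ there are a set $Z$ with $|Z|\le K^5$ and, for each $b\in[K]$, a function $\phi_b:Z\to\Z_F$ and a partition $\cP_b$ of $Z$ into blocks of size $gF$, with the following property. For all $a\ne b$, the difference $\phi_a-\phi_b$ takes every value of $\Z_F$ at least $(1-\eps)g$ times on every block of $\cP_b$.
\end{lemma}
\begin{proof}
Let $t=\lceil7/\eps\rceil$, $L=\lceil\log_2K\rceil$, and $D=\lceil\log_LK\rceil\le L$. Identify the labels with distinct vectors in $\{0,\dots,L-1\}^D$. Take a prime $P\in(L^3,2L^3]$, and define vectors in $\F_P^{D+2}$ by
\[
u(a)=(\|a\|^2,\,a,\,1),\qquad u'(b)=(1,\,-2b,\,\|b\|^2).
\]
Then $\langle u(a),u'(b)\rangle=\|a-b\|^2$, which is zero modulo $P$ only if $a=b$.

Take a prime $p\in[\sqrt L,2\sqrt L]$. For large $K$ we have $p\ge t$ and $p^7\ge P$. Identify the members of $\F_P$ with distinct polynomials of degree at most $6$ over $\F_p$, and evaluate these at $t$ fixed points. This gives maps $H_1,\dots,H_t:\F_P\to\F_p$ such that two distinct inputs agree under at most $6$ of the maps.

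Let $Z$ consist of all tuples $(i,i',\omega,\xi)$, where $i,i'\in[t]$, $\omega\in\F_P^{D+2}$, and $\xi$ is a function from $\F_p\cup\{*\}$ to $\Z_F$. Then $|Z|=t^2P^{D+2}F^{p+1}\le K^5$ for large $K$. Define
\[
\lambda_a(i',\omega)=H_{i'}(\langle u(a),\omega\rangle),\qquad \phi_a(i,i',\omega,\xi)=\xi(\lambda_a(i',\omega)).
\]
The partition $\cP_b$ has one block for each pair $(\omega_0,\xi_0)$ with $\xi_0(*)=0$. Write $\omega_i=\omega_0+i\,u'(b)$. Let $\chi_{i,i'}$ be the function that is $0$ at $\lambda_b(i',\omega_i)$ and $1$ elsewhere. The block is
\[
\{(i,\ i',\ \omega_i,\ \xi_0+\tau\chi_{i,i'}) : i,i'\in[t],\ \tau\in\Z_F\}.
\]
A tuple $(i,i',\omega,\xi)$ determines $\omega_0$ and $\tau=\xi(*)$, and then $\xi_0$. So the blocks partition $Z$, and each has size $t^2F=gF$.

Let $a\ne b$. We have
\[
\langle u(a)-u(b),\omega_i\rangle=\langle u(a)-u(b),\omega_0\rangle+i\|a-b\|^2,
\]
which vanishes for at most one $i\in[t]$. Hence $\lambda_a(i',\omega_i)\ne\lambda_b(i',\omega_i)$ for at least $(t-1)(t-6)\ge(1-\eps)g$ pairs $(i,i')$. For each such pair, $\phi_a-\phi_b$ equals $\tau$ plus a constant, so it takes every value once.
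\end{proof}

\subsection{The Nested Instance}

For $\ell=1,\dots,h$, apply Lemma~\ref{lem:test} with $F=F_{\ell-1}$ to get $Z_\ell$, $\phi^\ell_b$, and $\cP^\ell_b$. Let $\zeta=\prod_\ell|Z_\ell|$. The {\em sets} of our instance are named by the tuples
\[
(j,z_1,\dots,z_h,c)\in[s]\times Z_1\times\dots\times Z_h\times\{0,\dots,F_0-1\}.
\]
We call $j$ the slot of the set. Fix a database $\cD_\ell$ and a query $q_\ell$ for each level $\ell$.

\para{Dropping Sets.} Every set survives level $0$ and has position $\pi_0=c$. A set that survives level $\ell-1$ gets the position
\[
\pi_\ell=\bigl(\pi_{\ell-1}+\phi^\ell_{q_\ell(j)}(z_\ell)\bigr)\bmod F_{\ell-1}.
\]
It {\em survives} level $\ell$ if $\pi_\ell<F_\ell$, and is {\em dropped} at level $\ell$ otherwise. By induction, for each $(j,z_1,\dots,z_h)$ the survivors of level $\ell$ occupy each of the positions $0,\dots,F_\ell-1$ exactly once. In particular, $s\zeta$ sets survive level $h$. We call them {\em final}.

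\para{Parts.} A {\em level-$\ell$ index} consists of a block number between $1$ and $|Z_\ell|/(gF_{\ell-1})$, a value for every $z_i$ with $i\ne\ell$, and a number $r\in\{F_\ell,\dots,F_{\ell-1}-1\}$. There are $\theta_\ell\zeta/g$ indices.

For a pair $(j,b)$ and an index, the corresponding {\em part} consists of the sets of slot $j$ that survive level $\ell-1$, have the given values $z_i$, have $z_\ell$ in the given block of $\cP^\ell_b$, and satisfy
\[
\pi_{\ell-1}+\phi_b^\ell(z_\ell)\equiv r\pmod{F_{\ell-1}}.
\]
A part has one set for each point of the block, so it has $gF_{\ell-1}$ sets. Of the queries, it depends only on $q_1,\dots,q_{\ell-1}$.

\begin{lemma}\label{lem:parts}
If $q_\ell(j)=b$, the level-$\ell$ parts of $(j,b)$ partition the sets of slot $j$ that are dropped at level $\ell$. If $q_\ell(j)\ne b$, each of these parts contains at least $(1-\eps)g$ final sets.
\end{lemma}
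\begin{proof}
Let $a=q_\ell(j)$. A set in the part has $\pi_\ell\equiv r+\phi^\ell_a(z_\ell)-\phi^\ell_b(z_\ell)$. If $a=b$, the defining congruence just says that $\pi_\ell=r$, which gives the first claim.

For the second claim, note that $j$ and $z_{\ell+1},\dots,z_h$ are fixed within a part. Working backwards from $\pi_h=0$, exactly one value of $\pi_\ell$ makes a set of the part final. By Lemma~\ref{lem:test}, this value occurs at least $(1-\eps)g$ times.
\end{proof}

\para{Elements.} For $\ell\le h$, the family $E_\ell$ has one element for each pattern of $\cD_\ell$ and each level-$\ell$ index. This element belongs to exactly the sets in the $k$ parts given by the pairs of the pattern and this index.

To define $E_{h+1}$, split the final sets into $B=s\zeta/((k-1)g)$ groups of size $(k-1)g$, and create one element for each group. Every element has frequency at most $kgF_0$. Each family $E_\ell$ can be generated from $\cD_\ell$ (if $\ell\le h$) and $q_1,\dots,q_{\ell-1}$ alone.

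\begin{lemma}\label{lem:instance}
Suppose that the present elements are $E_1\cup\dots\cup E_{h+1}$.
\begin{enumerate}[label=(\alph*),noitemsep]
\item If all queries are clean, then $\OPT\le B/(1-\eps)$.
\item For arbitrary queries, let $x$ be a feasible cover. Let $X_\ell(j)$ be its total value on the sets of slot $j$ dropped at level $\ell$. Then $w_\ell(j)=\min\{1,\,gX_\ell(j)/(\theta_\ell\zeta)\}$ is a certificate for $q_\ell$, and the cost of $x$ is at least
\[
B\Bigl(1+(k-1)\sum_{\ell=1}^h\theta_\ell\bar w_\ell\Bigr).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Every pattern has at least $k-1$ unmatched pairs, and these have distinct slots. By Lemma~\ref{lem:parts}, every element therefore lies in at least $(1-\eps)(k-1)g$ final sets. Give each final set the inverse of this number.

(b) Take a fully matched pattern of $\cD_\ell$, and add up the covering constraints of its $\theta_\ell\zeta/g$ elements. By Lemma~\ref{lem:parts}, the sum of $X_\ell(j)$ over its slots is at least $\theta_\ell\zeta/g$. So $w_\ell$ is a certificate.

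The final sets carry value at least $B$, because of $E_{h+1}$. The sets dropped at level $\ell$ carry at least $s\bar w_\ell\theta_\ell\zeta/g=B(k-1)\theta_\ell\bar w_\ell$. These $h+1$ families of sets are disjoint.
\end{proof}

\subsection{The Update Sequence}

Suppose that an algorithm $\cA$ has the guarantees excluded by Theorem~\ref{thm:lb}. By Lemma~\ref{lem:cert}, the following lemma completes the proof.

\begin{lemma}\label{lem:easy}
If $\kappa$ is small enough, then for every large $R$ there is an $\ell$ such that all level-$\ell$ databases are easy.
\end{lemma}
\begin{proof}
Otherwise, pick a database $\cD_\ell$ that is not easy for each $\ell$. There are finitely many queries and certifiers, and the program that always outputs $w\equiv1$ is a certifier. By the minimax theorem, there is a distribution $Q_\ell$ on clean queries under which every certifier for $\cD_\ell$ outputs a light certificate with probability less than $\eps$.

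We give $\cA$ the random update sequence {\sc Run}$(1)$, where {\sc Run}$(\ell)$ is defined as follows.
\begin{enumerate}[noitemsep]
\item Insert $E_\ell$.
\item If $\ell\le h$, perform $R$ {\em level-$\ell$ iterations}. Each draws a fresh query $q_\ell$ from $Q_\ell$ and calls {\sc Run}$(\ell+1)$. If $\ell=h+1$, call the current moment a {\em checkpoint}.
\item Delete $E_\ell$.
\end{enumerate}
This sequence does not depend on the random bits of $\cA$.

Let $W=K^{2k}\zeta=R^{O(\kappa)}$. We have $|E_\ell|\le sR_\ell W$ for all $\ell\le h+1$, and {\sc Run}$(\ell)$ is called $R^{\ell-1}=N/R_\ell$ times. So $m$, $n$, and the number of updates are all $O(sNW)=R^{kh+O(\kappa)}$. The expected total time of $\cA$ is thus at most $T^*=sNR^{kh\gamma+O(\kappa)}$.

Choose a checkpoint uniformly at random. Let $x$ be the cover at that moment, and let $w_1,\dots,w_h$ be as in Lemma~\ref{lem:instance}. We claim that each $w_\ell$ is light with probability less than $2\eps$.

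The checkpoint lies in a uniformly random one of the $R^\ell$ level-$\ell$ iterations. Call this iteration {\em fast} if $\cA$ spends at most
\[
T_\ell=\frac{T^*}{\eps R^\ell}=sR_\ell R^{-2\delta_0+O(\kappa)}
\]
time in it. By Markov's inequality, it is fast with probability at least $1-\eps$.

Now fix the checkpoint, the random bits of $\cA$, and all queries except the query $q_\ell$ of this iteration. This fixes the state of $\cA$ at the start of the iteration, while $q_\ell$ still has distribution $Q_\ell$. Consider a program that stores this state, the random bits for the next $T_\ell$ steps, the databases, and the other queries. Given any query $q_\ell$, it simulates the iteration up to the checkpoint, lists $x$, and outputs $w_\ell$. If $\cA$ spends more than $T_\ell$ steps on the updates, it outputs $w\equiv1$.

This program uses polynomial space. Generating the updates and listing $x$ also take time $sR_\ell R^{-2\delta_0+O(\kappa)}$. So for small $\kappa$ its running time is at most $sR_\ell R^{-\delta_0}$. Since $\cA$ keeps a feasible cover on every update sequence, Lemma~\ref{lem:instance}(b) shows that the output is a certificate for every query, clean or not. The program is therefore a certifier. By the choice of $Q_\ell$, the probability that the iteration is fast and $w_\ell$ is light is less than $\eps$. Averaging over the fixed choices proves the claim.

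It follows that $\mathbb E[\bar w_\ell]\ge(1-2\eps)(1-\eps)/k\ge(1-3\eps)/k$. By Lemma~\ref{lem:instance}(b), the expected cost of $x$ is at least $(1-3\eps)B\Gamma$. By Lemma~\ref{lem:instance}(a) and the guarantee of $\cA$, it is at most $(1-4\eps)B\Gamma/(1-\eps)$. This is a contradiction, since $(1-3\eps)(1-\eps)>1-4\eps$.
\end{proof}

\section{Conditional Lower Bounds for Unbounded Frequency}

We now show that Theorem~\ref{thm:groups} is exactly tight, even for algorithms that only estimate $\OPT$. By duality, this also covers the size of a maximum fractional hypergraph matching.

\begin{hypothesis}[Max-SAT]\label{hyp:sat}
For every $\delta>0$ there is a $d$ such that Max-$d$-SAT on $\nu$ variables, with any number of distinct clauses, has no randomized $O(2^{(1-\delta)\nu})$-time algorithm.
\end{hypothesis}

The recent algorithms for Max-$d$-SAT~\cite{ALPPW,Fis} run in time $2^{(1-\delta_d)\nu}$ with $\delta_d>0$ depending on $d$. The hypothesis says that no single saving works for all $d$.

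\begin{theorem}\label{thm:stairs}
Assume Hypothesis~\ref{hyp:sat}. For every integer $h\ge1$ and all $\eps>0$ and $0<\delta<1/h$, no algorithm estimates $\OPT$ within a factor $h+1-\eps$ after each update, with amortized update time $n^{1/h-\delta}f^{O(1)}$. This holds for unit costs, and even if each estimate need only be correct with probability $2/3$ against an oblivious adversary.
\end{theorem}

Fix $d$ and a formula on $\nu$ variables. Take a prime $P=\nu^{O(1)}$ larger than both $\nu$ and the number of clauses. For each target value, the number of satisfied clauses minus the target is a polynomial $Q$ of degree at most $d$ over $\F_P$. It suffices to decide whether such a polynomial has a Boolean root. After padding, split the variables into $h+1$ blocks of $\rho=\nu/(h+1)$ variables each.

\begin{lemma}\label{lem:pcp}
There are sets $Y$ and $\Pi$ of size $2^{o(\nu)}$ with the following properties. Each $a\in\{0,1\}^\rho$ defines a nonempty set $G(a)\subseteq Y$. Each polynomial $Q'$ of degree at most $d$ in $\rho$ variables and each $\psi\in\Pi$ define a set $J(Q',\psi)\subseteq Y$. These sets are computable in time $2^{o(\nu)}$, and:
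\begin{description}[noitemsep]
\item[YES case] if $Q'(a)=0$, then $J(Q',\psi)\cap G(a)=\emptyset$ for some $\psi\in\Pi$;
\item[NO case] if $Q'(a)\ne0$, then $J(Q',\psi)$ contains a $1-o(1)$ fraction of $G(a)$ for every $\psi\in\Pi$.
\end{description}
\end{lemma}
\begin{proof}
Let $r=\lceil\log^2\nu\rceil$. Cut the vector $(1,a)$, padded with zeros, into pieces $a^1,\dots,a^r$ of equal length $O(\nu/r)$. Using the constant coordinate, we can write $Q'(a)=\sum_{u\in[r]^d}Q_u(a^{u_1},\dots,a^{u_d})$, where each $Q_u$ is a $d$-linear form.

Let $L_1,\dots,L_r$ be the Lagrange polynomials for the nodes $1,\dots,r$, and let $\hat a(y)=\sum_iL_i(y)a^i$. Let $Y$ consist of all tuples $(y,v_1,\dots,v_d)$, where $y\in\F_P^d$ and each $v_i$ is a vector over $\F_P$ as long as a piece. Then $\log|Y|=O(\nu/\log\nu)$. Let $\Pi$ be the set of $d$-variate polynomials with individual degrees below $2r$ whose values on $[r]^d$ sum to zero. Then $\log|\Pi|=(\log\nu)^{O(1)}$. Define
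\begin{align*}
\hat Q(y,v)&=\sum_{u\in[r]^d}L_{u_1}(y_1)\cdots L_{u_d}(y_d)\,Q_u(v_1,\dots,v_d),\\
G(a)&=\{(y,\hat a(y_1),\dots,\hat a(y_d)):y\in\F_P^d\},\\
J(Q',\psi)&=\{(y,v)\in Y:\hat Q(y,v)\ne\psi(y)\}.
\end{align*}
The polynomial $\psi_a(y)=\hat Q(y,\hat a(y_1),\dots,\hat a(y_d))$ has individual degrees below $2r$, and its values on $[r]^d$ sum to $Q'(a)$. If $Q'(a)=0$, take $\psi=\psi_a$. Otherwise every $\psi\in\Pi$ differs from $\psi_a$. By the Schwartz--Zippel lemma, they agree on at most a $2dr/P=o(1)$ fraction of the points $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stairs}]
The sets are named by the tuples in $Y^h$, and we describe an element by the sets that contain it. We enumerate the assignments $(a_1,\dots,a_h)$ to the first $h$ blocks by depth-first search. The elements inserted on entering a node are deleted on leaving it.

At a node $(a_1,\dots,a_{\ell-1})$ with $\ell\le h$, consider every assignment to the blocks $\ell+1,\dots,h+1$. Together with the node, it restricts $Q$ to a polynomial $Q'$ in block $\ell$. For each $\psi\in\Pi$, insert the element
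\[
G(a_1)\times\dots\times G(a_{\ell-1})\times J(Q',\psi)\times Y^{h-\ell}.
\]
(If $J(Q',\psi)$ is empty, then $Q$ has a root by Lemma~\ref{lem:pcp}, and we stop.) At a leaf $(a_1,\dots,a_h)$, insert the element $G(a_1)\times\dots\times G(a_h)$ and read the estimate.

Suppose that $Q$ has no Boolean root. At each leaf, every present element lies in a $1-o(1)$ fraction of the sets in $G(a_1)\times\dots\times G(a_h)$. A uniform weight on these sets shows that $\OPT\le1+o(1)$.

Suppose instead that $(a_1,\dots,a_{h+1})$ is a root, and consider the leaf $(a_1,\dots,a_h)$. For each $\ell\le h$, some element inserted at $(a_1,\dots,a_{\ell-1})$ lies only in sets whose $\ell$-th coordinate is outside $G(a_\ell)$. The elements inserted deeper on the path lie only in sets whose $\ell$-th coordinate is inside $G(a_\ell)$. Together with the element of the leaf, this gives $h+1$ elements of which no two share a set. So $\OPT\ge h+1$.

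The estimates therefore distinguish the two cases. For a randomized algorithm, we use the median of $O(\nu)$ independent runs. Both $n$ and the number of updates are at most $2^{h\rho+o(\nu)}$, and $f\le m=2^{o(\nu)}$. The total time, over all target values, is
\[
2^{h\rho+o(\nu)}\cdot2^{h\rho(1/h-\delta)}=2^{\nu-\delta h\rho+o(\nu)}=O(2^{(1-\delta/3)\nu}).
\]
The saving does not depend on $d$, which contradicts Hypothesis~\ref{hyp:sat}.
\end{proof}

\end{document}
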